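\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{fact}[equation]{Fact}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\dc}{\mathsf{dc}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Sym}{Sym}

\title{A Tight Lower Bound on the Determinantal Complexity of Multiples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that in characteristic zero, for $n\ge5$ and $d\ge 2$, \emph{every nonzero multiple} of $\sum_{i=1}^n x_i^d$ has determinantal complexity at least $(\lceil n/2\rceil-1)(d-1)+1$. If the cofactor has a nonzero constant term, the bound rises to $\lceil n/2\rceil(d-1)+1$. Both bounds are attained. They hold for every form of degree $d$, with the codimension of its singular locus in place of $n$, and most cases extend to positive characteristic.

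For $d=n$, Kumar and Volk proved a lower bound of $1.5n-3$ for the power sum itself, and Sheshadri recently raised it to $(n-1)^2/(4e)$. Our bound is $(1/2-o(1))n^2$, and it applies to the whole ideal that the power sum generates.
\end{abstract}

\section{Introduction}

\subsection{Computing multiples with determinants}

Write $\dc(f)$ for the least $m$ such that $f$ is the determinant of an $m\times m$ matrix of affine functions. This measure goes back to Valiant \cite{Val79}. We study the smallest value of $\dc(fh)$ over all nonzero polynomials $h$. Equivalently, for irreducible $f$, we ask for the smallest matrix of affine functions that is singular at all zeros of $f$ without being singular everywhere.

Lower bounds for multiples are the form of hardness used in several applications to identity testing and proof complexity \cite{FSTW16,AF21}. They are stronger than lower bounds for $f$, since multiplying by a cofactor can make a polynomial cheaper. As we will see, this happens for power sums, and we determine exactly how much can be saved.

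\subsection{Previous work}

Alper, Bogart and Velasco \cite{ABV17} proved $\dc(\sum_{i=1}^n x_i^d)\ge n+1$ for $n\ge5$, using an observation of von zur Gathen \cite{vzG87} on singular loci. Kumar and Volk \cite{KV20} improved this to $1.5n-3$ for $d=n$. Multiples already occur in their proof: its main lemma is a linear lower bound for matrices in a normal form whose determinant is the power sum times a polynomial with a nonzero constant term.

Quadratic bounds appeared in 2026. Sheshadri \cite{She26a} proved the bound $(n-1)^2/(4e)$, even for border complexity, and Kumar and Volk \cite{KV26} gave a short proof of an $\Omega(n^2)$ bound. For a smooth form of degree $d$ in $n$ variables, the bound $(n-1)(d-1)/(4e)$ is known over $\mathbb{C}$ \cite{OAI26,She26b} and in every characteristic \cite{She26c}. There is also a version in terms of the codimension of the singular locus \cite{She26b}. These proofs count points with prescribed tangent directions using B\'ezout's theorem. They tolerate a cofactor that does not vanish at the counted points \cite{She26c}. Sheshadri \cite{She26b} shows that such counts cannot give more than $(1+o(1))n^2/(4e)$ for $\sum_i x_i^n$.

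For the much more restricted model of homogeneous branching programs, Kumar \cite{Kum19} showed that each of the $d-1$ inner layers needs at least $n/2$ vertices. Our bounds have the same shape, although a general matrix has no layers.

\subsection{Our result}

\begin{theorem}\label{thm:main}
Let $\F$ be algebraically closed of characteristic zero, let $n\ge5$ and $d\ge2$, and let $P=\sum_{i=1}^n x_i^d$. Then
\[
\min_{h\ne0}\dc(Ph)=\Bigl(\Bigl\lceil \frac n2\Bigr\rceil-1\Bigr)(d-1)+1
\qquad\text{and}\qquad
\min_{h(0)\ne0}\dc(Ph)=\Bigl\lceil \frac n2\Bigr\rceil(d-1)+1 .
\]
The second minimum is attained at $h=1$.
\end{theorem}

Thus the best cofactor saves exactly $d-1$ rows, and it must vanish at the origin. In particular, every nonzero multiple of $\sum_i x_i^n$ has determinantal complexity greater than $\binom{n-1}{2}$.

The lower bounds come from a general statement. Let $\Sing(f)\subseteq\F^n$ be the set of common zeros of $f$ and its first partial derivatives.

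\begin{theorem}\label{thm:general}
Let $\F$ be algebraically closed, let $f\in\F[x_1,\dots,x_n]$ be a nonzero form of degree $d\ge2$, and let $c=n-\dim\Sing(f)$. Let $h$ be a nonzero polynomial.
\begin{enumerate}
\item If $\operatorname{char}\F=0$, or $\operatorname{char}\F\ge\lceil c/2\rceil-1$, or $f\nmid h$, then
\[ \dc(fh)\ge(\lceil c/2\rceil-1)(d-1)+1 . \]
\item Suppose $c\ge5$ and $h(0)\ne0$. If $\operatorname{char}\F=0$, or $c$ is even, or $h=1$, then
\[ \dc(fh)\ge\lceil c/2\rceil(d-1)+1 . \]
\end{enumerate}
\end{theorem}

The power sum has $c=n$ whenever $\operatorname{char}\F\nmid d$, and our matching constructions work over all of these fields.

Three things are not settled here. We do not prove part 1 in small characteristic when $f\mid h$. We do not prove part 2 in positive characteristic for odd $c$ and a general cofactor. Finally, our proof gives nothing for border complexity.

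\subsection{Overview of the proof}

Let $M$ be an $m\times m$ matrix of linear forms whose determinant $g$ is a nonzero multiple of $f$. The following heuristic explains the bound. A derivative of order $p$ of $1/g$ is $1/g$ times a polynomial of degree at most $p$ in the entries of $M^{-1}$. Any polynomial combination of such expressions has degree at least $-(m+p)$. On the other hand, $1/f$ is a polynomial multiple of $1/g$, and near a smooth point of $f=0$ we can obtain $1/f^{p+1}$ from $1/f$ by differentiating $p$ times. If these local expressions could be glued, we would get $(p+1)d\le m+p$, that is, $m\ge(p+1)(d-1)+1$. The proof shows that gluing is possible for $p$ up to about $c/2$.

\subsubsection*{Replacing the matrix by a short complex}
We encode the derivatives of order at most $p$ in a complex $F_pC$, modeled on the Gaussian integral $\int e^{v^TMu}\,\dd u\,\dd v$ for $1/\det M$. Its effective length is $2p+1$, however large $m$ is. Removing a set of codimension $2p+3$ therefore creates no classes of degree below $-(m+p)$ (Lemma~\ref{lem:degree}).

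\subsubsection*{Constructing a class of low degree}
Using the cycle class of the graph of $\ker M$ over $f=0$, we build a nonzero class of degree $-(p+1)d$ away from $\Sing(f)$ (Lemma~\ref{lem:class}). This graph is a reduced variety, so the construction is insensitive to the cofactor. This proves part 1.

\subsubsection*{Crossing the singular locus}
If $h(0)\ne0$, the class extends over most of the singular locus, which allows us to increase $p$ by one. For odd $c$ there is one obstruction to this, and we show that it vanishes (Lemma~\ref{lem:obstruction}).

\medskip
The tools are classical. The complexes are instances of filtered direct images of $D$-modules \cite{Sai88}, written out so that no Hodge theory is needed. The role of $1/f^{p+1}$ comes from Griffiths' pole order filtration \cite{Gri69}. The heuristic above is related to Hodge ideals \cite{MP19}, which Perlman and Raicu \cite{PR20} computed for the generic determinant. Pushing a complex forward from a space of kernel vectors is the geometric technique of Kempf, Lascoux and Weyman \cite{Wey03}.

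\section{Preliminaries}

The field $\F$ is algebraically closed throughout. We write $\dd$ for the exterior derivative, $\HH$ for Zariski hypercohomology, and $\cH^i_Y$ for local cohomology sheaves with support in $Y$. All of the following facts hold in every characteristic.

\begin{fact}[\cite{vzG87}]\label{fact:vzg}
Let $M$ be an $m\times m$ matrix of polynomials, $m\ge2$. The set where $M$ has rank at most $m-2$ lies in $\Sing(\det M)$, and each of its components has codimension at most $4$.
\end{fact}

\begin{fact}[Bott's formula, \cite{Del73}]\label{fact:bott}
Let $0\le b\le k$. The group $H^a(\mathbb{P}^k,\Omega^b)$ is zero for $a\ne b$. For $a=b$ it is one-dimensional and spanned by $\theta^b$, where $\theta$ is the hyperplane class. For $j>0$, the group $H^a(\mathbb{P}^k,\Omega^b(j))$ is zero unless $a=0$ and $j>b$.
\end{fact}

\begin{fact}[\cite{Har67}]\label{fact:depth}
Let $T$ be Cohen--Macaulay, let $Y\subseteq T$ be closed of codimension at least $r$, and let $\cE$ be locally free. Then $\cH^i_Y(\cE)=0$ for $i<r$. In particular, if $T$ is affine and $r\ge2$, then $H^0(T\setminus Y,\cO)=\cO(T)$, and $H^a(T\setminus Y,\cO)=0$ for $0<a<r-1$.
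\end{fact}

We use two consequences. First, if $Y$ is irreducible of codimension $r$, a section of $\cH^r_Y(\cE)$ is determined by its value at the generic point of $Y$. Second, let $\cE^\bullet$ be a bounded complex of locally free sheaves, whose differentials need only be additive. Then there is a natural map
\begin{equation}\label{eq:edge}
\HH^i\bigl(Y,\cH^r_Y(\cE^\bullet)\bigr)\longrightarrow\HH^{i+r}_Y(T,\cE^\bullet).
\end{equation}
For the Koszul complex of a regular sequence $y_1,\dots,y_r$ defining $Y$, it sends the \v{C}ech class $[1/(y_1\cdots y_r)]$ to $\pm1\in\cO/(y_1,\dots,y_r)$.

\begin{fact}[Cycle classes, {\cite[Section 3.1]{CR11}}]\label{fact:cycle}
Let $Y$ be an irreducible closed subvariety of codimension $r$ in a smooth quasi-projective variety $T$. There is a unique global section $\cl(Y)$ of $\cH^r_Y(\Omega^r_T)$ which, up to a fixed sign, equals
\[ \bigl[\dd y_1\wedge\dots\wedge\dd y_r/(y_1\cdots y_r)\bigr] \]
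wherever $Y$ is smooth with local equations $y_1,\dots,y_r$. If $\Delta$ is an effective divisor not containing $Y$, then $\cl(Y)\cup\cl(\Delta)$ is an integer combination of the classes of the components of $Y\cap\Delta$.
\end{fact}

Checking at the generic point, we see that for every local function $\phi$ vanishing on $Y$,
\begin{equation}\label{eq:killed}
\dd\cl(Y)=0,\qquad \phi\cdot\cl(Y)=0,\qquad \dd\phi\wedge\cl(Y)=0 .
\end{equation}

\section{A lower bound for multiples}

Fix $f,d,c,h$ as in Theorem~\ref{thm:general}. Any further variables that occur in $h$ or in the matrix can be added to $x_1,\dots,x_n$ without changing $c$. For $c\le4$, part 1 follows from $\dc(fh)\ge d$, so we assume $c\ge5$. Then $X_0=\{f=0\}\subseteq\A^n$ is normal and $f$ is irreducible. We add a variable $x_0$ and set
\[
A=\A^1\times\A^n,\qquad X=\A^1\times X_0,\qquad \Sigma=\A^1\times\Sing(f),\qquad U_0=A\setminus\Sigma .
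\]
We also write $X_0^{\mathrm{sm}}=X_0\setminus\Sing(f)$.

\subsection{Reducing the matrix to a normal form}

\begin{lemma}\label{lem:normal}
There is an $m\times m$ matrix $M$ of linear forms in $x_0,\dots,x_n$, with $m\le\dc(fh)$ and $g:=\det M=f\bar h\ne0$, that has rank $m-1$ at the generic point of $X$. Moreover:
\begin{enumerate}
\item If $f\nmid h$, then $\bar h=x_0^{m-d}h(x_1/x_0,\dots,x_n/x_0)$, and so $f\nmid\bar h$.
\item If $h(0)\ne0$, then $M$ has rank at least $m-1$ wherever $\bar h\ne0$, and $\bar h$ is, up to a scalar, monic of positive degree in $x_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Homogenize a smallest representation of $fh$, and let $r\ge1$ be its corank at the generic point of $X$. Then $f^r$ divides the determinant. So if $f\nmid h$, we have $r=1$ and we keep this matrix.

In general, choose a largest square submatrix that is invertible at the generic point of $X$. Its Schur complement is nonzero, because the full determinant is nonzero. Hence we can border it by one row and one column to get a submatrix with nonzero determinant. This submatrix has corank one along $X$, and we take it as $M$.

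Suppose $h(0)\ne0$. On $\{\bar h\ne0\}$, the singular locus of $g$ coincides with $\Sigma$, which has codimension at least $5$. Fact~\ref{fact:vzg} now gives the claim on ranks. The coefficient of $x_0^{m-d}$ in $\bar h$ is $h(0)$. Finally, $\bar h$ is not constant, since $M$ vanishes at the origin and $m\ge2$.
\end{proof}

\subsection{A filtered complex attached to the matrix}

Put $k=m-1$, and let $Q=\mathbb{P}^k$ with coordinates $u=(u_0,\dots,u_k)$. Let $V$ be the total space of $\cO_Q(-1)^{\oplus m}$, with fiber coordinates $v=(v_0,\dots,v_k)$. On the chart $u_0\ne0$, it has coordinates $t_i=u_i/u_0$ for $1\le i\le k$ and $w_i=u_0v_i$ for $0\le i\le k$. Then
\[ W=v^TMu \]
is a regular function on $A\times V$.

Let $C$ be the complex of differential forms on $A\times V$ relative to $A$, with the $\cO_A$-linear differential $\delta=\dd+\dd W\wedge$. We regard $C$ as a complex of sheaves on $A\times Q$, and write $\pi:A\times Q\to A$ for the projection. The \emph{weight} of a form is its degree in $v$, where both $v_i$ and $\dd v_i$ count as one. Define
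\[
F_pC^j=\{\text{$j$-forms of weight at most } j-k+p\}.
\]
Each $F_pC$ is a subcomplex, and $F_{-1}C=0$. The differential on $F_pC/F_{p-1}C$ is $\dd W\wedge$. The operators
\[
\nabla_i=\frac{\partial}{\partial x_i}+\frac{\partial W}{\partial x_i},\qquad 0\le i\le n,
\]
commute with $\delta$ and with each other, and map $F_pC$ into $F_{p+1}C$.

We also use a grading, with $\deg x_i=1$, $\deg v_i=-1$ and $\deg u_i=0$. Then $W$ and $\delta$ have degree $0$, and $\nabla_i$ has degree $-1$. If $U\subseteq A$ is the complement of a closed cone, the groups $\HH^*(U\times Q,F_pC)$ are graded.

The first term of $F_pC$ is $\Omega^{k-p}_{A\times Q/A}$, in cohomological degree $k-p$. (We read this term as zero if $p>k$.) Projecting onto it sends a class $z\in\HH^{k+m}(U\times Q,F_pC)$ to a class
\[ \bar z\in H^{m+p}\bigl(U\times Q,\Omega^{k-p}_{A\times Q/A}\bigr). \]

\begin{lemma}\label{lem:degree}
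Let $B\subseteq A$ be a closed cone, let $U=A\setminus B$, and let $z\in\HH^{k+m}(U\times Q,F_pC)$ be nonzero and homogeneous. Suppose that $\codim B\ge2p+3$, or that $\codim B\ge2p+2$ and $\bar z=0$. Then $\deg z\ge-(m+p)$.
\end{lemma}

\begin{proof}
Filter forms by the number $b$ of differentials coming from $Q$. This shows that $F_pC$ is an iterated extension of the sheaves
\[
\cO_A\boxtimes\Omega^b_Q(i+r)\otimes\Lambda^i\F^m\otimes\Sym^r\F^m,
\qquad 0\le b\le k,\quad 0\le i\le m,\quad 0\le r\le p-(k-b).
\]
Such a sheaf has weight $i+r$ and sits in cohomological degree $b+i$. It contributes to $\HH^{k+m}$ through copies of
\[
H^a(U,\cO)\otimes H^{a'}\bigl(Q,\Omega^b(i+r)\bigr),\qquad a+a'+b+i=k+m .
\]
Note that $b\ge k-p$. By Fact~\ref{fact:bott}, a nonzero contribution is of one of two kinds.
\begin{itemize}
\item If $i+r>0$, then $a'=0$ and $i\ge b+1-r\ge m-p$. Hence $a\le2p$.
\item If $i=r=0$, then $a'=b$. Hence $a=2(k-b)+1\le2p+1$, with equality only for the first term of $F_pC$.
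\end{itemize}
If $\bar z=0$, then $z$ comes from the subcomplex that omits the first term. So under either hypothesis only contributions with $a\le\codim B-2$ matter, and Fact~\ref{fact:depth} leaves only $a=0$. Now $H^0(U,\cO)$ is the polynomial ring, which lives in nonnegative degrees. The contribution therefore lives in degrees at least $-(i+r)\ge-(m+p)$.
\end{proof}

We next describe the complex where the corank is at most one.

\begin{lemma}\label{lem:local}
The complex $F_pC$ is exact outside $Z=\{Mu=0\}\subseteq A\times Q$. On the open set where $M$ has rank at least $m-1$, the complex $R\pi_*F_pC$ has a single cohomology sheaf $\cC_p$, in degree $k+m$. The maps $\cC_{p-1}\to\cC_p$ are injective, and $\cC_p/\cC_{p-1}$ is locally isomorphic to $\cO_A/(g)$.
\end{lemma}

\begin{proof}
The direct sum of the quotients $F_pC/F_{p-1}C$ is the Koszul complex of $\dd W$. Outside $Z$, some coefficient $\partial W/\partial w_i$ is a unit, so this complex is exact.

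Near a point of rank at least $m-1$, invertible row and column operations over $\cO_A$ turn $M$ into $\operatorname{diag}(g',1,\dots,1)$, where $g'$ is a unit times $g$. These operations act on $A\times V$ over $A$ and preserve weights. In the new coordinates, $Z$ lies in the chart $u_0\ne0$, and
\begin{equation}\label{eq:localW}
W=g'w_0+\sum_{i=1}^k t_iw_i .
\end{equation}
The coefficients $g',t_1,\dots,t_k,w_1,\dots,w_k$ of $\dd W$ form a regular sequence. So the Koszul complex has cohomology only in the top degree $k+m$, where it is $(\cO_A/(g'))[w_0]$ times the volume form. The part belonging to $F_pC/F_{p-1}C$ is generated by $w_0^p$. It is supported on $Z$, which $\pi$ maps isomorphically onto $\{g=0\}$. Induction on $p$ finishes the proof.
\end{proof}

In these coordinates, the map $\cC_p/\cC_{p-1}\to\cC_{p+1}/\cC_p$ induced by $\nabla_i$ is multiplication by
\begin{equation}\label{eq:symbol}
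v^T(\partial_iM)u\equiv w_0\,\partial_ig' \pmod{g',t_1,\dots,t_k,w_1,\dots,w_k}.
\end{equation}
Derivatives of the row and column operations do not contribute, because $Mu$ and $v^TM$ vanish modulo this ideal.

\subsection{A class of low degree}\label{sec:class}

The kernel of $M$ defines a rational map from $X$ to $Q$. Let $X'\subseteq Z$ be the closure of its graph. This is an irreducible variety of codimension $m$ in $A\times Q$, invariant under scaling $x$. Put $\kappa=\cl(X')$, which has degree $0$.

\begin{lemma}\label{lem:class}
Let $p\ge0$, and suppose that $p!\ne0$ in $\F$ or that $f\nmid\bar h$. Then there is a class $z\in\HH^{k+m}_{X'}(U_0\times Q,F_pC)$ whose image in $\HH^{k+m}(U_0\times Q,F_pC)$ is nonzero and homogeneous of degree $-(p+1)d$.
\end{lemma}

\begin{proof}
\emph{Step 1: a class on $X_0^{\mathrm{sm}}$.}
Introduce variables $\xi_1,\dots,\xi_n$ of degree $-1$. On $X_0^{\mathrm{sm}}$, consider the complex $K^j=\Omega^j\otimes\F[\xi]$ with differential
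\[
D(\eta\otimes R)=\dd\eta\otimes R+\sum_{i=1}^n(\dd x_i\wedge\eta)\otimes\xi_iR .
\]
Let $F_pK^j$ consist of the elements of degree at most $p-(n-1-j)$ as polynomials in $\xi$. Let $\omega$ be the generator of $\Omega^{n-1}$ determined by $\dd f\wedge\omega=\dd x_1\wedge\dots\wedge\dd x_n$. It has degree $n-d$.

Where $\partial_1f\ne0$, say, the associated graded complex of $K$ is the Koszul complex of the regular sequence $\xi_i-\xi_1\partial_if/\partial_1f$, $2\le i\le n$. Hence $F_pK$ has a single cohomology sheaf $\cK_p$, in degree $n-1$. Also $\cK_p/\cK_{p-1}\cong\cO$, by the map
\[
\sum_{|\beta|\le p}r_\beta\,\omega\otimes\xi^\beta\longmapsto\sum_{|\beta|=p}r_\beta\,(\partial f)^\beta,
\qquad\text{where } (\partial f)^\beta=\prod_i(\partial_if)^{\beta_i}.
\]
The singular locus has codimension $c-1\ge3$ in $X_0$, so $H^1(X_0^{\mathrm{sm}},\cO)=0$ by Fact~\ref{fact:depth}. It follows that $H^1(X_0^{\mathrm{sm}},\cK_{p-1})=0$. Thus $1\in\cO$ lifts to a class
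\[ \alpha\in H^0(X_0^{\mathrm{sm}},\cK_p)=\HH^{n-1}(X_0^{\mathrm{sm}},F_pK). \]
The coefficients $r_\beta$ with $|\beta|=p$ then have degree $-p(d-1)$. So we may take $\alpha$ homogeneous of degree $(n-d)-p(d-1)-p=n-(p+1)d$.

\smallskip
\emph{Step 2: a map of complexes.}
For an absolute form $\gamma$ on $A\times V$, let $\langle\gamma\rangle$ be the relative form defined by
\[ \gamma=\langle\gamma\rangle\wedge\dd x_0\wedge\dots\wedge\dd x_n+(\text{terms with fewer } \dd x_i). \]
Expanding the absolute differential gives
\begin{equation}\label{eq:bracket}
\bigl\langle(\dd+\dd W\wedge)\gamma\bigr\rangle=\delta\langle\gamma\rangle+\sum_{i=0}^n\nabla_i\langle\dd x_i\wedge\gamma\rangle .
\end{equation}
This is an identity between additive maps of sheaves on $A\times Q$, so it also holds after applying $\cH^m_{X'}$.

Let $\tau$ be the projection from $X'\cap(U_0\times Q)$ to $X_0^{\mathrm{sm}}$. Define
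\[
\Theta:\tau^{-1}K^j\to\cH^m_{X'}(C^{j+m-n}),\qquad
\Theta(\eta\otimes R)=R(-\nabla_1,\dots,-\nabla_n)\,\langle\eta\wedge\dd x_0\wedge\kappa\rangle .
\]
Here $\eta$ is lifted locally to $\A^n$, and by \eqref{eq:killed} the lift does not matter. The coordinates of $Mu$ vanish on $X'$, so \eqref{eq:killed} also gives $\dd W\wedge\kappa=0$. Therefore \eqref{eq:bracket}, applied to $\gamma=\eta\wedge\dd x_0\wedge\kappa$, reads
\[
\langle\dd\eta\wedge\dd x_0\wedge\kappa\rangle=\delta\langle\gamma\rangle+\sum_{i=1}^n\nabla_i\langle\dd x_i\wedge\gamma\rangle .
\]
Applying $R(-\nabla)$, we get $\Theta D=\delta\Theta$.

The form $\langle\gamma\rangle$ has weight zero, and each $\nabla_i$ raises weight by at most one. So on $F_pK^j$ the resulting weight is at most $p-(n-1-j)=(j+m-n)-k+p$. Hence $\Theta$ maps $F_pK$ to $\cH^m_{X'}(F_pC)$.

We define $z$ as the image of $\alpha$ under pullback by $\tau$, then $\Theta$, then \eqref{eq:edge}. The map $\Theta$ has degree $1-(n+1)=-n$. So $z$ has degree $-(p+1)d$.

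\smallskip
\emph{Step 3: the class is nonzero.}
We compute the stalk of $z$ in $\cC_p$ at the generic point of $X$, using the coordinates of \eqref{eq:localW}. There $X'$ has equations $f,t_1,\dots,t_k$. The complex $F_0C$ is the Koszul complex of $g',t_1,\dots,t_k$, multiplied by $\dd t=\dd t_1\wedge\dots\wedge\dd t_k$. By Fact~\ref{fact:cycle},
\[
\Theta(\omega\otimes1)=\pm\Bigl[\frac{\dd t}{f\,t_1\cdots t_k}\Bigr]=\pm\frac{g'}{f}\Bigl[\frac{\dd t}{g'\,t_1\cdots t_k}\Bigr].
\]
Its class in $\cC_0=\cO_A/(g')$ is therefore $\zeta=\pm g'/f$. We have $\zeta\ne0$ and $f\zeta=0$.

Represent $\alpha$ locally by $\sum_\beta r_\beta\,\omega\otimes\xi^\beta$. Then
\[
z=\sum_{|\beta|\le p}(-\nabla)^\beta(r_\beta\zeta),\qquad\text{where }\sum_{|\beta|=p}r_\beta(\partial f)^\beta\equiv1\pmod f .
\]
The Leibniz rule and induction on $|\beta|$ show that, whenever $f\zeta'=0$,
\[
f^{|\beta|}(-\nabla)^\beta\zeta'=|\beta|!\,(\partial f)^\beta\zeta'
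\qquad\text{and}\qquad
f^{|\beta|+1}(-\nabla)^\beta\zeta'=0 .
\]
Consequently $f^pz=p!\,\zeta$. Since $\cC_0\to\cC_p$ is injective, $z\ne0$ if $p!\ne0$.

If instead $f\nmid\bar h$, then $g'/f$ is a unit. By \eqref{eq:symbol}, the image of $z$ in $\cC_p/\cC_{p-1}$ is $\pm(g'/f)^{p+1}w_0^p$, which is nonzero.
\end{proof}

\subsection{Cofactors with a nonzero constant term}\label{sec:constant}

In this subsection $h(0)\ne0$. Put $B=\Sigma\cap\{\bar h=0\}$ and $U=A\setminus B$. Since $\bar h$ is monic in $x_0$, the cone $B$ has codimension at least $c+1$.

\begin{lemma}\label{lem:extend}
For every $p$, restriction from $U\times Q$ to $U_0\times Q$ is bijective on $\HH^{k+m}(F_pC)$, with or without supports in $X'$.
\end{lemma}

\begin{proof}
The set $U\setminus U_0$ lies in $\{\bar h\ne0\}$. Over this open set the corank is at most one and $Z=X'$, so by Lemma~\ref{lem:local} the supports make no difference there. By the same lemma, $R\pi_*F_pC$ is a single sheaf there, in degree $k+m$, and it is an iterated extension of line bundles on the hypersurface $X$. As $\Sigma$ has codimension at least $2$ in $X$, Fact~\ref{fact:depth} shows that $\cH^0_\Sigma$ and $\cH^1_\Sigma$ of this sheaf vanish. The long exact sequence of local cohomology gives the claim.
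\end{proof}

Since $f\nmid\bar h$, Lemma~\ref{lem:class} applies in every characteristic. We extend its class $z$ to $U\times Q$. The extension is unique, so it is still homogeneous of degree $-(p+1)d$.

\begin{lemma}\label{lem:obstruction}
Let $2\le p\le n-1$. If $\operatorname{char}\F=0$ or $h=1$, then $\bar z=0$.
\end{lemma}

\begin{proof}
We may assume $p\le k$, since otherwise $\bar z$ lies in the zero group.

\smallskip
\emph{Characteristic zero.}
For a $j$-form $\eta$, put $\Theta'(\eta\otimes R)=(-1)^{j+1}R(-\nabla)\langle\eta\wedge\kappa\rangle$. This maps $F_pK$ to $\cH^m_{X'}(F_{p+1}C)$. Applying \eqref{eq:bracket} to $\gamma=\eta\wedge\kappa$ gives
\[ \nabla_0\Theta=\delta\Theta'+\Theta'D . \]
So $\nabla_0z$ vanishes in $\HH^{k+m}(U_0\times Q,F_{p+1}C)$. By Lemma~\ref{lem:extend}, it also vanishes on $U\times Q$.

Now discard all terms of positive weight. This maps $F_pC$ onto the truncated de Rham complex $\cO_A\boxtimes\Omega_Q^{\ge k-p}$, and turns $\nabla_0$ into $\partial/\partial x_0$. By the K\"unneth formula and Fact~\ref{fact:bott},
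\[
\HH^{k+m}\bigl(U\times Q,\cO_A\boxtimes\Omega_Q^{\ge k-p}\bigr)=\bigoplus_{b=k-p}^{k}H^{2(k-b)+1}(U,\cO),
\]
and this group injects into the corresponding group for $p+1$. The component of $z$ with $b=k-p$ is $\bar z$. Hence $\partial\bar z/\partial x_0=0$ in $H^{2p+1}(U,\cO)$.

The affine open set $\{\bar h\ne0\}$ lies in $U$, so a power of $\bar h$ kills $\bar z$. Thus $G\bar z=0$ for a polynomial $G$ that is monic in $x_0$, say of degree $e$. Differentiating this relation $e$ times in $x_0$ gives $e!\,\bar z=0$, and so $\bar z=0$.

\smallskip
\emph{The case $h=1$.}
Here $\bar h$ is a power of $x_0$. The kernel of $M(1,x)$ is a line subbundle of $\cO^m$ on $X_0$. A normal affine cone has trivial Picard group \cite[Section 10]{Fos73}, so this subbundle is spanned by a nowhere vanishing vector $u(x)$. Choose a vector $\lambda$ of polynomials with $\lambda\cdot u(x)=1$ on $X_0$, and homogenize its entries to a common degree. The divisor $\Delta=\{\lambda\cdot u=0\}\subseteq A\times Q$ has class $\theta$, and it meets $X'$ only over $x_0=0$. By Fact~\ref{fact:cycle} and \eqref{eq:killed},
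\begin{equation}\label{eq:delta}
\dd x_0\wedge\bigl(\kappa\cup\cl(\Delta)\bigr)=0 .
\end{equation}

Projecting $\alpha$ to the first term of $F_pK$ gives a class $\bar\alpha\in H^p(X_0^{\mathrm{sm}},\Omega^{n-1-p})$. Let
\[ \Gamma\in H^{m+p}_{X'}\bigl(U_0\times Q,\Omega^{n+m-p}_{A\times Q}\bigr) \]
be its image under $\eta\mapsto\eta\wedge\dd x_0\wedge\kappa$. Over $U_0$ we have $\langle\Gamma\rangle=\bar z$, as classes with supports in $X'$.

The local cohomology along $X'\cap\Delta$ starts in degree $m+1$. So $\Gamma\cup\cl(\Delta)$ is the image of $\bar\alpha$ under the sheaf map $\eta\mapsto\eta\wedge\dd x_0\wedge(\kappa\cup\cl(\Delta))$, which is zero by \eqref{eq:delta}. Hence $\Gamma\cup\theta=0$. The class $\theta$ is pulled back from $Q$ and involves no $\dd x_i$. Therefore $\bar z\cup\theta=0$ over $U_0$, with supports in $X'$.

To pass from $U_0$ to $U$, take a further cup product with the image of $\cl(\Delta)$ in relative forms. The result is supported on $X'\cap\Delta$, and the part of this set over $U$ already lies over $U_0$. By excision the result is zero over $U$. Forgetting supports, we obtain $\bar z\cup\theta^2=0$ on $U\times Q$. Since $2\le p\le k$, multiplication by $\theta^2$ is injective on $H^{m+p}(U\times Q,\Omega^{k-p}_{A\times Q/A})$, by the K\"unneth formula and Fact~\ref{fact:bott}. Thus $\bar z=0$.
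\end{proof}

\subsection{Completing the proofs}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
As noted above, we may assume $c\ge5$. Take $M$ from Lemma~\ref{lem:normal}.

For part 1, let $p=\lceil c/2\rceil-2$. The hypotheses give $p!\ne0$ or $f\nmid\bar h$. So Lemma~\ref{lem:class} provides a nonzero class of degree $-(p+1)d$ on $U_0\times Q$. Since $\codim\Sigma=c\ge2p+3$, Lemma~\ref{lem:degree} gives $(p+1)d\le m+p$. Hence
\begin{equation}\label{eq:final}
\dc(fh)\ge m\ge(p+1)(d-1)+1 .
\end{equation}

For part 2, let $p=\lceil c/2\rceil-1\ge2$, and use the extended class of Section~\ref{sec:constant}. If $c$ is even, then $\codim B\ge c+1=2p+3$. If $c$ is odd, then $\codim B\ge2p+2$, and $\bar z=0$ by Lemma~\ref{lem:obstruction}. In both cases Lemma~\ref{lem:degree} gives \eqref{eq:final}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $\Sing(P)=\{0\}$, so the lower bounds follow from Theorem~\ref{thm:general}.

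For the upper bounds, put $s=\lceil n/2\rceil$ and group the variables in pairs, leaving one alone if $n$ is odd. A binary form splits into linear factors, so
\[ P=T_1+\dots+T_s,\qquad T_j=\ell_{j,1}\cdots\ell_{j,d}, \]
for linear forms $\ell_{j,i}$.

Let $r\le s$, and let $q_0,\dots,q_{d-1}$ be affine functions with $q:=q_1\cdots q_{d-1}\ne0$. Form a matrix of size $r(d-1)+1$ as follows. Its top left entry is $q_0$, and this is followed along the diagonal by $r$ lower bidiagonal blocks. Block $j$ has diagonal $q_1,\dots,q_{d-1}$ and subdiagonal $-\ell_{j,2},\dots,-\ell_{j,d-1}$. The first column has the entry $-\ell_{j,1}$ in the first row of block $j$. The first row has the entry $\ell_{j,d}$ in the last column of block $j$. All other entries are zero.

The bottom left entry of the inverse of block $j$ is $\ell_{j,2}\cdots\ell_{j,d-1}/q$. By the Schur complement formula, the determinant is
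\[
q^r\Bigl(q_0+\frac{T_1+\dots+T_r}{q}\Bigr).
\]
Taking $r=s$, $q_0=0$ and $q_1=\dots=q_{d-1}=1$ gives the usual representation of $P$, of size $s(d-1)+1$. Taking $r=s-1$ and letting $q_0,\dots,q_{d-1}$ be the linear factors of $T_s$ gives the nonzero multiple $q^{s-2}P$, with a matrix of size $(s-1)(d-1)+1$.
\end{proof}

\end{document}
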